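\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newenvironment{proof}{\noindent{\it Proof.}}{\hfill$\square$\par\medskip}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\kk}{\mathbf{k}}

\begin{document}
\begin{center}
{\bf\LARGE A short proof of Weist's formulas for\\[1mm] stable bundles of rank three}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}
The purpose of this note is to give a short proof of the formulas of Weist \cite{wei} for the Euler characteristics of the moduli spaces of stable rank three bundles on $\mathbb{P}^2$. They extend Klyachko's computation in rank two \cite{kly2}. There is one formula for discriminant $D\equiv4\bmod 6$ and one for $D\equiv 0\bmod 6$ \cite[Theorem 4.9, Corollary 4.10, Theorem 4.14]{wei}. We obtain both, term by term, as Theorems \ref{four} and \ref{zero}.

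Torus localization and Klyachko's description of toric bundles, which are valid in every rank, lead to triples of flags in $\C^3$ with six weights. This is our starting point, as in \cite{wei}, and we quote nothing beyond it. The work lies in finding the stable triples and enumerating their weights. Weist identifies certain quiver moduli spaces with $\mathbb{P}^1$ by a rationality theorem, computes the vertices, rays and lattice points of three polyhedra, and for $D\equiv0$ classifies the polystable points in a further case analysis. Kool \cite{koo2} independently goes through the incidence types and arrives at six sums over cones, each described by a list of inequalities. Manschot \cite{man} uses wall-crossing and the blow-up formula. For $D\equiv4$ this gives the Betti numbers too, in an expression of a different shape. The recent residue computation \cite{kpt} is carried out to finite order in rank three and relies on the classification of the fixed points.

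The simplification comes from writing the six weights in terms of eight coordinates, one for each way in which three flags can degenerate. The coordinates fall into blocks of sizes $2,3,3$, matching the three terms of a determinant identity. We show that a stable triple has at most one degeneracy, and that a degeneracy is allowed precisely when its coordinate is the strict minimum of its block. All other inequalities concern sums of one coordinate from each block, so they are solved by looking at the three minima. This gives a single formula for all discriminants, Theorem \ref{master}, and Weist's formulas follow by sorting its terms according to the position of the minima. No quiver moduli, semistable points or polyhedral computations are needed. As a by-product, his five sums for $D\equiv 4$ and seventeen sums for $D\equiv 0$ contract to two and three sums, see Corollary \ref{closed}.

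Several ingredients are known. The eight vectors behind our coordinates occur in \cite{wei} as extremal rays, and so do the group $G$ and, for $D\equiv0$, the normalization used below. The same vectors generate the cone of $SU(3)$ tensor product multiplicities \cite{bz,bcm}, and the pattern $2+3+3$ is visible in the symmetries of that cone found by Briand, Rosas and Trandafir \cite{brt}, see also \cite{cpv}. The determinant identity is classical, and the invariant $t$ in Lemma \ref{orbits} is the triple ratio used in \cite{fg}. What we add is the use of these coordinates for all first Chern classes and the resulting direct treatment of stability in Section \ref{ineq}.

\section{Notation and terminology}
\subsection{Stable bundles and filtrations}
We work over $\C$, stable means $\mu$-stable, and $0\in\N$. We write $\sigma_2(z)=\sum_{i<j}z_iz_j$ for a vector $z$ of any length.

The discriminant of a rank three bundle on $\mathbb{P}^2$ is $D=6c_2-2c_1^2$. It is $0$ modulo $6$ if $3\mid c_1$, and $4$ modulo $6$ otherwise. Twisting reduces $c_1$ to $0$, $1$ or $-1$, and dualizing exchanges the last two values. So the moduli space of stable bundles depends only on $D$. We denote it by $\mathcal{M}(D)$ and put
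\[F_d=\sum_{D\equiv d\bmod 6}\chi(\mathcal{M}(D))\,q^{D/6},\qquad d=0,4.\]
The series in \cite{wei} are written in the variable $q^{-1/6}$, so their exponents are $-6$ times ours.

The Euler characteristic of complex varieties is additive on finite constructible partitions and is preserved by bijective morphisms. Moreover $\chi(Y)=\chi(Y^T)$ if a torus $T$ acts on $Y$. For the torus of $\mathbb{P}^2$, the fixed points in the moduli spaces are described by the following theorem of Klyachko \cite{kly1,kly2}. For parts 3 and 4 see also \cite[Sections 3 and 4]{koo1} and the summary in \cite[Section 2]{koo2}.

\begin{thm}\label{kly}
Let $V=\C^r$. Every triple of filtrations $V\supsetneq E^i(1)\supseteq E^i(2)\supseteq\cdots$, $i=1,2,3$, with $E^i(m)=0$ for $m\gg0$, defines a toric bundle of rank $r$ on $\mathbb{P}^2$, and the following hold.
\begin{enumerate}
\item $c_1=\sum_{i,m}\dim E^i(m)$ and $c_1^2-2c_2=\sum_{i,j,m,n}\dim(E^i(m)\cap E^j(n))$.
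\item The bundle is stable if and only if $\sum_{i,m}\dim(E^i(m)\cap W)<\frac{c_1}{r}\dim W$ for all subspaces $0\neq W\subsetneq V$.
\item The construction induces a bijection from the $GL(V)$-orbits of stable triples to the $T$-fixed isomorphism classes of stable bundles, taken up to twist.
\item An algebraic family of triples in which all $\dim(E^i(m)\cap E^j(n))$ are constant gives an algebraic family of bundles.
\end{enumerate}
\end{thm}
Part 1 is Klyachko's Chern class formula after summation by parts. From now on $r=3$. Then $F_0+2F_4$ counts the orbits of stable triples by Euler characteristic, with weight $q^{D/6}$. The factor $2$ accounts for the two classes $c_1\equiv\pm1\bmod3$.

\subsection{Triples of flags}
In $\mathbb{P}(V)$, the $i$-th filtration consists of a line $L_i$ repeated $b_i$ times, followed by a point $p_i\in L_i$ repeated $a_i$ times. We call $\alpha=(a_1,a_2,a_3,b_1,b_2,b_3)\in\N^6$ the \emph{weights}. A point or line of weight zero is not determined by the filtration, and we may complete the flag in any way we like. Put $A=\sum a_i$ and $B=\sum b_i$, so that $c_1=A+2B$. Define the \emph{load} of a point $p$ and of a line $L$ by
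\[\lambda(p)=\sum_{p_i=p}a_i+\sum_{L_i\ni p}b_i,\qquad \lambda(L)=\sum_{p_i\in L}a_i+\sum_{L_i=L}b_i.\]
The sum in part 2 of Theorem \ref{kly} is $\lambda(p)$ for a point and $B+\lambda(L)$ for a line. So stability means
\begin{equation}\label{stab}
\lambda(p)<\frac{A+2B}{3}\ \text{ for all }p,\qquad \lambda(L)<\frac{2A+B}{3}\ \text{ for all }L.
\end{equation}

We say that the triple of flags has the \emph{degeneracy} $\sP$ if the $p_i$ are collinear, the degeneracy $\sL$ if the $L_i$ are concurrent, and the degeneracy $ij$ if $p_i\in L_j$, where $i\ne j$. These eight labels are divided into three \emph{blocks}
\[\{\sP,\sL\},\qquad\{12,23,31\},\qquad\{13,21,32\}.\]
Choose vectors $\xi_i$ representing $p_i$ and linear forms $\varphi_j$ defining $L_j$. The degeneracies are given by the vanishing of $f_\sP=\det(\xi_1,\xi_2,\xi_3)$, $f_\sL=\det(\varphi_1,\varphi_2,\varphi_3)$ and $f_{ij}=\varphi_j(\xi_i)$. The matrix $(f_{ij})$ has zero diagonal, and its determinant is
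\begin{equation}\label{det}
f_\sP f_\sL=f_{12}f_{23}f_{31}+f_{13}f_{21}f_{32}.
\end{equation}
Hence a triple with degeneracies in two blocks also has one in the third.

The group $G=S_3\times\Z/2$ acts by permuting the flags and by projective duality. Duality exchanges $a_i$ with $b_i$, $\sP$ with $\sL$ and $ij$ with $ji$. Condition (\ref{stab}) is $G$-invariant. If we place
\[12,\quad13,\quad23,\quad21,\quad31,\quad32\]
in this order at the vertices of a hexagon, then $G$ acts as its dihedral group, and the two blocks of size three are the inscribed equilateral triangles. We write $\rho\in G$ for duality composed with the transposition of the first two flags. It fixes $12$ and $21$ and exchanges $\sP$ and $\sL$.

\section{The system of linear inequalities}\label{ineq}
In this section $\{i,j,k\}=\{1,2,3\}$. Consider vectors with one coordinate for each label,
\[x=(u,v;\ x_{12},x_{23},x_{31};\ x_{13},x_{21},x_{32})\in\R^8,\qquad u=x_\sP,\quad v=x_\sL.\]
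Define a $G$-equivariant linear map $x\mapsto\alpha(x)$ by
\begin{equation}\label{coord}
a_i=u+x_{ij}+x_{ik},\qquad b_i=v+x_{ji}+x_{ki}.
\end{equation}
If $S$ is the sum of the six $x_{ij}$, then $A=3u+S$ and $B=3v+S$. So the two bounds in (\ref{stab}) are $u+2v+S$ and $2u+v+S$. The following table lists some points and lines, each with an evident lower estimate for its load. The last column is the bound in (\ref{stab}) minus this estimate.
\begin{equation}\label{table}
\begin{array}{l|l|l}
\text{point or line}&\text{load at least}&\text{difference}\\\hline
p_k&a_k+b_k&v+x_{ij}+x_{ji}\\
L_k&a_k+b_k&u+x_{ij}+x_{ji}\\
\text{a point on $L_i$ and $L_j$}&b_i+b_j&u+x_{ik}+x_{jk}\\
\text{a line through $p_i$ and $p_j$}&a_i+a_j&v+x_{ki}+x_{kj}\\\hline
p_i,\text{ if }p_i\in L_j&a_i+b_i+b_j&x_{jk}-x_{ij}\\
L_j,\text{ if }p_i\in L_j&a_i+a_j+b_j&x_{ki}-x_{ij}\\
\text{a point on $L_1,L_2,L_3$, if there is one}&B&u-v\\
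\text{a line through $p_1,p_2,p_3$, if there is one}&A&v-u
\end{array}
\end{equation}
There are $2\cdot3\cdot3=18$ sums of one coordinate from each block. We call them \emph{transversal sums}. Six of them are the weights (\ref{coord}), and the other twelve are the differences in the upper half of the table.

\begin{defi}
A vector $x$ is normal if its minimum on each block of size three is $0$. It is admissible if $\alpha(x)\in\N^6$ and the twelve transversal sums other than the weights are positive. A label $e$ is strict for $x$ if $x_e$ is smaller than every other coordinate in its block.
\end{defi}

\begin{lem}\label{lattice}
\begin{enumerate}
\item Every $\alpha\in\R^6$ is of the form $\alpha(x)$, and $x$ is unique up to adding to the three blocks three constants with sum zero. In particular, exactly one such $x$ is normal.
\item We have $\alpha(x)\in\Z^6$ if and only if
\begin{equation}\label{cong}
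u+x_{12}+x_{13}\in\Z\quad\text{and}\quad x_{jk}-x_{ij}\equiv u-v\bmod\Z\ \text{ for all }i,j,k.
\end{equation}
A normal $x$ with this property lies in $\frac13\Z^8$, and for such $x$ the conditions $x\in\Z^8$, $u-v\in\Z$ and $3\mid A+2B$ are equivalent.
\end{enumerate}
\end{lem}
\begin{proof}
Put $\delta=u-v=(A-B)/3$. The table gives $x_{jk}-x_{ij}=\delta+B-a_i-b_i-b_j$. So a vector in the kernel of (\ref{coord}) is constant on each block, and the kernel is the plane described in part 1. Hence the map has rank six.

The same identity shows that (\ref{cong}) is necessary. Conversely, assume (\ref{cong}). Summing over a block gives $3\delta\in\Z$. Therefore
\[a_j-a_i=(x_{jk}-x_{ij})-(x_{ik}-x_{ji})\quad\text{and}\quad a_j-b_j=\delta+(x_{jk}-x_{ij})+(x_{ji}-x_{kj})\]
are integers, as is $a_1$. Finally, by (\ref{cong}) all coordinates of a normal $x$ lie in $\Z+\Z\delta$, and $A+2B=3(\delta+B)$.
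\end{proof}

\begin{pro}\label{key}
A triple of flags with weights $\alpha(x)\in\N^6$ is stable if and only if $x$ is admissible and the triple has either no degeneracy, or a single degeneracy which is strict for $x$.
\end{pro}
\begin{proof}
Let the triple be stable. The upper half of (\ref{table}) shows that $x$ is admissible, and the lower half that every degeneracy is strict. Suppose there are two degeneracies. Being strict, they lie in different blocks, so by (\ref{det}) there is one in every block. Vertices of different triangles of the hexagon are adjacent or opposite. Up to $G$, this leaves two cases.
\begin{itemize}
\item The degeneracies $12$ and $13$ occur. Then $p_1$ has load at least $a_1+B$, and a line through $p_2$ and $p_3$ has load at least $a_2+a_3$.
\item The degeneracies $12$ and $21$ occur. Then $p_1=p_2$ or $L_1=L_2$, and by duality we may assume $p_1=p_2$. This point has load at least $a_1+a_2+b_1+b_2$, and $L_3$ has load at least $a_3+b_3$.
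\end{itemize}
In both cases a point and a line have total load at least $A+B$. This contradicts (\ref{stab}), whose two bounds add up to $A+B$.

Conversely, assume the stated conditions. As there is at most one degeneracy, the $p_i$ are distinct and none of them lies on all three lines. So $\lambda(p_i)$ equals $a_i+b_i$, or $a_i+b_i+b_j$ if $p_i\in L_j$. Any other point has load at most $b_i+b_j$ for some $i\ne j$, unless it lies on all three lines and has load $B$. In each case the corresponding difference in (\ref{table}) is positive. The inequalities for lines follow by duality.
\end{proof}

\begin{lem}\label{adm}
A normal $x$ with $\alpha(x)\in\Z^6$ is admissible if and only if one of the following holds.
\begin{enumerate}
\item $u,v>0$. In this case all weights are positive.
\item The three summands of one of the weights (\ref{coord}) vanish, and the other five coordinates are positive. In this case all other weights are positive.
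\end{enumerate}
\end{lem}
\begin{proof}
The least transversal sum is $\min(u,v)$, so all eighteen are positive exactly in the first case. In the second case one weight is zero and the other seventeen sums are positive. It remains to consider an admissible $x$ with a vanishing weight, say $a_1=u+x_{12}+x_{13}=0$. Two different weights share at most one summand. So replacing one summand of $a_1$ by another coordinate of its block gives one of the twelve positive sums. Hence $\sP$, $12$ and $13$ are strict. Normality gives $x_{12}=x_{13}=0$, so $u=0$, and we are in the second case.
\end{proof}

\section{Euler characteristics of the moduli spaces}
\subsection{A formula for all discriminants}
\begin{lem}\label{orbits}
The $GL(V)$-orbits of triples of flags without degeneracy are represented, each exactly once, by an algebraic family over $\C\setminus\{0,-1\}$. For each label $e$, the triples whose only degeneracy is $e$ form one orbit.
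\end{lem}
\begin{proof}
Up to $G$ we have $e=12$ or $e=\sL$. So it suffices to classify the triples for which $f_\sP$ and the five $f_{ij}$ with $i\neq j$, $ij\neq12$ are non-zero. Since the $\xi_i$ form a basis, their orbits correspond to the matrices $(f_{ij})$ up to rescaling rows and columns. The five non-zero entries are the edges of a path through the three rows and three columns, so they can all be scaled to $1$. The sixth entry then equals the invariant
\[t=\frac{f_{12}f_{23}f_{31}}{f_{13}f_{21}f_{32}},\]
which may take any value in $\C$. By (\ref{det}), the value $t=-1$ gives the single degeneracy $\sL$. The value $t=0$ gives the single degeneracy $12$, and the other values give none.
\end{proof}

Put $y=(y_1,y_2,y_3)=(x_{23}+x_{32},\ x_{31}+x_{13},\ x_{12}+x_{21})$ and define the $G$-invariant form
\[Q(x)=3uv+(u+v)S+\sigma_2(y)=\sigma_2(x)+2uv-x_{12}x_{21}-x_{23}x_{32}-x_{31}x_{13}.\]

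\begin{lem}\label{disc}
Consider a triple with weights $\alpha(x)$ and at most one degeneracy. Then $D/6=Q(x)-a_ib_j$ if it has a degeneracy $ij$, and $D/6=Q(x)$ otherwise.
\end{lem}
\begin{proof}
The three points are distinct, and so are the three lines. If there is no degeneracy $ij$, Theorem \ref{kly} gives $c_1^2-2c_2=\sum_k(a_k+b_k)^2+B^2$. With $w=u+v$ we have $a_k+b_k=w+S-y_k$ and $S=\sum y_k$. Hence
\begin{align*}
D&=c_1^2-3(c_1^2-2c_2)=A^2+4AB+B^2-3\textstyle\sum_k(a_k+b_k)^2\\
&=(9w^2+18uv+18wS+6S^2)-3\bigl(3w^2+4wS+S^2+\textstyle\sum_ky_k^2\bigr)=6Q(x).
\end{align*}
A degeneracy $ij$ increases $c_1^2-2c_2$ by $2a_ib_j$.
\end{proof}

If $x_{12}=0$, then $a_1b_2=(u+x_{13})(v+x_{32})$, and so
\begin{equation}\label{q12}
Q(x)-a_1b_2=\sigma_2(x)+uv-ux_{32}-vx_{13}-x_{13}x_{32}-x_{23}x_{32}-x_{31}x_{13}.
\end{equation}
Among the normal vectors satisfying (\ref{cong}), let $X$ be the set of those with $u,v>0$. Let $X_0$ be the set of those with $u=x_{12}=x_{13}=0$ and all other coordinates positive.

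\begin{thm}\label{master}
The two generating functions satisfy
\begin{equation}\label{main}
F_0+2F_4=\sum_{x\in X}\ \sum_{ij\text{ strict for }x}q^{Q(x)-a_ib_j}\ -\sum_{x\in X,\ u=v}q^{Q(x)}\ +\ 6\sum_{x\in X_0}q^{Q(x)}.
\end{equation}
The terms with $u-v\in\Z$ add up to $F_0$, and the others to $2F_4$.
\end{thm}
\begin{proof}
We sort the fixed points by the normal vector $x$ of their weights, and use the two cases of Lemma \ref{adm}.

Let $x\in X$. All weights are positive, so the filtrations determine the flags. By Proposition \ref{key} and Lemma \ref{orbits}, the stable orbits consist of a copy of $\C\setminus\{0,-1\}$ and one point for each strict label. By Lemma \ref{disc}, the curve contributes $-q^{Q(x)}$. A strict label $\sP$ or $\sL$ cancels this contribution, and there is one exactly when $u\ne v$. A strict label $ij$ contributes $q^{Q(x)-a_ib_j}$.

Otherwise exactly one weight vanishes. As $G$ permutes the six weights transitively, we may take $x\in X_0$ and multiply by $6$. Since $a_1=0$, we are free to choose $p_1$ in $L_1\cap L_2$. The label $12$ is strict, so the resulting triple is stable if and only if $12$ is its only degeneracy. Thus there is exactly one stable orbit, and it has $D/6=Q(x)$.

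All coordinates lie in $\frac13\N$. By (\ref{q12}) and symmetry, the exponents belonging to $x\in X$ are at least $uv+S/3$. On $X_0$ we have $Q\ge vS$. So each $D$ occurs finitely often, and additivity of $\chi$ applies. The last assertion follows from Lemma \ref{lattice}.
\end{proof}

\subsection{The case $D\equiv4\bmod6$}
For $n=1,2$ define polynomials $R^1_n$ and $R^2$ in six variables and $R^3_n$ in five variables by
\begin{align*}
R^1_n(\kk)={}&\sigma_2(\kk)+k_1k_2-k_1k_4-k_3k_4\\
&+(n+1)(k_1+k_3)+4k_2+nk_4+3(k_5+k_6)+2n+\tfrac53,\\
R^2(\kk)={}&\sigma_2(\kk)+k_1k_2-k_1k_6-k_2k_3-k_3k_4-k_3k_6-k_5k_6\\
&+3k_1+2k_2+k_3+2k_4+2k_5+k_6+\tfrac83,\\
R^3_n(\kk)={}&\sigma_2(\kk)-k_4k_5+2(k_1+k_2+k_3)+n(k_4+k_5)+n+\tfrac23.
\end{align*}
Multiplied by $-6$, these are the polynomials $D^1_{11,22}(2,2,n,k)$, $D^2_{11,22}(1,2,k)$ and $D^3(n,1,k)$ of \cite{wei}.

\begin{thm}[Weist]\label{four}
\[F_4=6\sum_{\kk\in\N^6}\Bigl(q^{R^1_1(\kk)}+q^{R^1_2(\kk)}+q^{R^2(\kk)}\Bigr)+3\sum_{\kk\in\N^5}\Bigl(q^{R^3_1(\kk)}+q^{R^3_2(\kk)}\Bigr).\]
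\end{thm}
\begin{proof}
We take the terms of (\ref{main}) with $v-u\equiv\theta\bmod\Z$, where $\theta=n/3$ and $n\in\{1,2\}$. The negative sum has no such terms. By (\ref{cong}), the coordinates in each block are distinct. So $x\in X$ has exactly one zero in each triangle, and both are strict. The first sum thus runs over the vectors $x$ together with an ordering of their two zeros, the first zero being $ij$.

The group $G$ is transitive on the twelve ordered pairs of adjacent vertices. Because of $\rho$, it is also transitive on the twelve combinations of an ordered pair of opposite vertices with a value of $n$. So we need only the pair $(12,13)$ with $n=1,2$ and the pair $(12,21)$ with $n=1$, each counted twelve times, and the set $X_0$, counted six times. In each case (\ref{cong}) prescribes the non-zero coordinates modulo $\Z$, and the only other condition is that they be positive. With $\theta'=1-\theta$ and all $k_i\in\N$, the vectors are therefore
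\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cc|ccc|ccc}
&u&v&x_{12}&x_{23}&x_{31}&x_{13}&x_{21}&x_{32}\\\hline
(12,13)&k_1+1&k_2+\theta&0&k_3+\theta'&k_6+\theta&0&k_5+\theta&k_4+\theta'\\
(12,21)&k_1+\frac13&k_2+\frac23&0&k_5+\frac23&k_4+\frac13&k_3+\frac23&0&k_6+\frac13\\
X_0&0&k_1+\theta&0&k_5+\theta'&k_3+\theta&0&k_2+\theta&k_4+\theta'
\end{array}
\]
The exponent is (\ref{q12}) in all three rows, since $a_1=0$ on $X_0$. Substituting the rows gives $R^1_n$, $R^2$ and $R^3_n$. It remains to divide by two.
\end{proof}

\subsection{The case $D\equiv0\bmod6$}
For $\kk\in\N^8$ put
\begin{align*}
R(\kk)&=\sigma_2(\kk)+2k_1k_2-k_3k_7-k_4k_8-k_5k_6+3(k_1+k_2)+2(k_3+\dots+k_8)+3,\\
R_5(\kk)&=R(\kk)-(k_1+k_5+k_8+1)(k_2+k_5+k_7+1),\\
R_6(\kk)&=R(\kk)-(k_1+k_3+k_6+1)(k_2+k_4+k_6+1),\\
R_8(\kk)&=R(\kk)-(k_1+k_5+k_8+1)(k_2+k_3+k_8+1).
\end{align*}
Multiplied by $-6$, these are the polynomials $D,D^1,D^2,D^3$ of \cite[Section 4.4]{wei}. The polynomial $D^0$ there corresponds in the same way to
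\[R_0(\kk)=\sigma_2(\kk)-k_4k_5+4(k_1+k_2+k_3)+3(k_4+k_5)+9,\qquad\kk\in\N^5.\]
For $J\subseteq\{3,\dots,8\}$, let $K_J$ be the set of $\kk\in\N^8$ with $\{i\ge3\mid k_i>0\}=J$. We encode Weist's seventeen sums by the following table, in which sets are written as strings of digits.
\[
\begin{array}{c|ccccccccc}
J&\emptyset&3&37&38&34&347&346&3478&3467\\\hline
m_J&1&6&3&6&6&12&6&3&6\\
E_J&\emptyset&\emptyset&\emptyset&\emptyset&5&5&5&56&58
\end{array}
\]

\begin{thm}[Weist]\label{zero}
With $J$ running through the nine columns of the table,
\[F_0=\sum_Jm_J\Biggl(\sum_{e\in E_J}\sum_{\kk\in K_J}q^{R_e(\kk)}-\sum_{\kk\in K_J,\ k_1=k_2}q^{R(\kk)}\Biggr)+6\sum_{\kk\in\N^5}q^{R_0(\kk)}.\]
\end{thm}
\begin{proof}
By Lemma \ref{lattice} we need the terms of (\ref{main}) with $x\in\Z^8$, and for these (\ref{cong}) is automatic. The integral vectors in $X_0$ are given by the row for $X_0$ in the previous proof, with $\theta$ and $\theta'$ both replaced by $1$. For them $Q=R_0$. The integral vectors in $X$ are
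\[x=(k_1+1,k_2+1;\ k_3,k_4,k_5;\ k_6,k_7,k_8),\qquad \kk\in K_J,\]
where $J$ contains neither of the triangles $345$ and $678$. For them $Q=R$, and the exponents belonging to the labels $31$, $13$, $32$ are $R_5$, $R_6$, $R_8$.

In this numbering the hexagon reads $3,6,4,7,5,8$. The $49$ possible sets $J$ form nine $G$-orbits. In the order of the table they are: the empty set; one vertex; two vertices which are opposite, adjacent, or at distance two; three vertices which include an opposite pair, or are consecutive; and the complement of an opposite pair, or of an adjacent pair. The sizes of these orbits are the $m_J$. A vertex is strict if and only if it is the only vertex of its triangle outside $J$, and these vertices form $E_J$.
\end{proof}

\subsection{Shorter formulas}
The proof of Weist's formulas is now complete. A different normalization of $x$ gives more compact expressions. For $r=(r_1,r_2,r_3)$ and $s=(s_1,s_2)$ put $H(r,s)=\sigma_2(r)+(r_1+r_2+r_3)(s_1+s_2)$. For $n=0,1,2$ let
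\[\Lambda_n=\sum_{r,s}q^{H(r,s)}\,\frac{1+q^{r_1+s_1}}{1-q^{r_1+s_1}},\]
summed over all positive $r_i\in\frac n3+\Z$ and $s_j\in-\frac n3+\Z$. Finally, summing over positive integers, let
\[\Lambda'=\sum_{r_1,r_2,s_1,s_2}\frac{q^{H((r_1,r_2,0),s)+r_1+s_1}}{1-q^{r_1+s_1}},\qquad
\Theta=\sum_{y_1,y_2,y_3}\bigl(\sigma_2(y)-y_1-y_2-y_3+1\bigr)q^{\sigma_2(y)}.\]

\begin{cor}\label{closed}
$F_4=3(\Lambda_1+\Lambda_2)$ and $F_0=6\Lambda_0+6\Lambda'-\Theta$.
\end{cor}
\begin{proof}
The first sum in (\ref{main}) is six times its part with $ij=12$. In this part, $\rho$ matches the terms with $u>v$ with those with $u<v$. If $u\le v$, subtract $u$ from the first block and add it to the third. This leaves the weights and $Q$ unchanged, and it yields exactly the vectors
\[(0,r_3;\ 0,s_1,r_2;\ a,r_1,s_2)\]
with $r_3\ge0$, with $a,r_1,r_2,s_1,s_2>0$, with $a\in\Z$, and with $r_i\equiv-s_j\equiv n/3\bmod\Z$ for some $n$. The set $X_0$ supplies the same vectors with $a=0$ and $r_3>0$. By (\ref{q12}) the exponent is $H(r,s)+a(r_1+s_1)$. Summing over $a$ gives $6\Lambda_n$ for $r_3>0$, and $6\Lambda'$ for $r_3=0$.

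In the negative sum, the same shift gives the integral vectors with $u=v=0$, with minimum $0$ on the second block, and with positive third block. Their exponent is $\sigma_2(y)$. For given $y$ there are $y_1y_2y_3-(y_1-1)(y_2-1)(y_3-1)$ choices of the second block, which gives $\Theta$.
\end{proof}

Up to $q^{14}$ one finds
\begin{align*}
\Lambda_0+\Lambda'&=q^7+3q^9+2q^{10}+6q^{11}+4q^{12}+13q^{13}+7q^{14}+\cdots,\\
\Theta&=q^3+6q^5+9q^7+12q^8+12q^9+51q^{11}+7q^{12}+18q^{13}+48q^{14}+\cdots,
\end{align*}
and the two generating functions begin
\begin{align*}
F_4&=3q^{5/3}+15q^{8/3}+36q^{11/3}+69q^{14/3}+114q^{17/3}+\cdots,\\
F_0&=-q^3-6q^5-3q^7-12q^8+6q^9+12q^{10}-15q^{11}+17q^{12}+60q^{13}-6q^{14}+\cdots.
\end{align*}

\begin{rem}\rm
These coefficients agree with the expansions printed in the arXiv version of \cite{wei}, except for the last two of $F_0$, which appear there as $72$ and $-24$. Evaluating Theorem \ref{zero} directly also gives $60$ and $-6$. So the discrepancy concerns that numerical expansion and not the formula.
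\end{rem}

\end{document}
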